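\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}

\title[Fourier series and Witten zeta function at the origin]{Fourier series and Witten zeta function at the origin:\\ a short proof of the Au--Onodera formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M32, 52C35. Secondary: 11M35, 17B22}
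\keywords{Hurwitz zeta function, hyperplane arrangement, M\"obius function, Poisson summation, Witten zeta function}

\begin{document}

\begin{abstract}
Au and Onodera recently evaluated the Witten zeta function of every root system, together with its derivative, at $s=0$. They did the same for the conical zeta function of any essential rational hyperplane arrangement. We give a short proof of these formulas in full generality. The zeta function is split into pieces indexed by subsets of the defining linear forms. If the subset spans the dual space, the piece is a series that converges for all $s$ and can be differentiated term by term. Every other piece is $O(s^2)$.
\end{abstract}

\maketitle

\section{Introduction}

To a compact group $G$ one attaches the Dirichlet series
$$\zeta_G(s):=\sum_{\varrho}(\dim\varrho)^{-s},$$
with one term for each isomorphism class of irreducible complex representations. For a simply-connected compact Lie group, this series depends only on the root system $\Phi$. It is then denoted by $\zeta_\Phi(s)$ and called the \textit{Witten zeta function}. The smallest case, $\Phi=A_1$, is Riemann's $\zeta(s)$.

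The study of $\zeta_\Phi(s)$ at positive even integers goes back to Witten \cite{Witten} and Zagier \cite{Zagier}, and the book \cite{KMT} gives an account of the multivariable theory. The numbers $\zeta_\Phi(0)$ and $\zeta_\Phi'(0)$ enter the asymptotic count of representations of large dimension \cite{Romik}. They were first computed in small rank, for instance in \cite{Onodera,Romik,Rutard}, and Au and Onodera \cite{AO} have now determined them for all $\Phi$. The purpose of this note is to prove their formulas by a much shorter route. Theorems \ref{thm:W0}--\ref{thm:C1} below are all due to them, and are numbered as in \cite{AO}.

Suppose that $\Phi$ has rank $r$ and Weyl group $W$. Write $E(\Phi)$ for the product of its exponents, which is $1$ in rank zero.

\begin{theorem}\label{thm:W0}
For every root system $\Phi$,
$$\zeta_\Phi(0)=(-1)^r\frac{E(\Phi)}{|W|}.$$
\end{theorem}

The derivative requires more notation. Fix simple roots $\alpha_1,\ldots,\alpha_r$, with positive roots $\Phi^+$ and fundamental weights $\lambda_1,\ldots,\lambda_r$, and denote the coroot of $\gamma$ by $\gamma^\vee$. Deleting $\alpha_i$ leaves a parabolic subsystem $\Phi_i$ of rank $r-1$, with Weyl group $W_i$. Put
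$$\xi_\Phi(s):=K_\Phi^{-s}\zeta_\Phi(s),\qquad K_\Phi:=\prod_{\gamma\in\Phi^+}(\lambda_1+\cdots+\lambda_r,\gamma^\vee).$$

\begin{theorem}\label{thm:W1}
For every root system $\Phi$,
$$\xi_\Phi'(0)=(-1)^r\frac{|\Phi^+|E(\Phi)}{|W|}\log(2\pi)+\frac{(-1)^{r+1}}{2}\sum_{d\ge1}m_\Phi(d)\log d,$$
where
$$m_\Phi(d):=\sum_{i=1}^r\frac{E(\Phi_i)}{|W_i|}\,\#\{\gamma\in\Phi^+:(\lambda_i,\gamma^\vee)=d\}.$$
\end{theorem}

Both statements are special cases of results on lattice sums. Take nonzero rational linear forms $\cL=(L_1,\ldots,L_N)$ on $V=\R^r$ that span $V^*$; repetitions are allowed. Their \textit{complete conical zeta function} is
$$\xi_\cL(s):=\sum_{\substack{x\in\Z^r\\ L_1(x)\cdots L_N(x)\ne0}}|L_1(x)\cdots L_N(x)|^{-s},\qquad \Re(s)>1.$$
For a flat $X$ of the arrangement of hyperplanes $H_i:=\ker L_i$, we abbreviate the M\"obius function $\mu(V,X)$ to $\mu(X)$; see Section 2.1. One-dimensional flats will be called \textit{lines}.

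\begin{theorem}\label{thm:C0}
The function $\xi_\cL(s)$ continues meromorphically to $\CC$ and is holomorphic at the origin, where
$$\xi_\cL(0)=\mu(\{0\}).$$
\end{theorem}

\begin{theorem}\label{thm:C1}
For a line $X$, let $u_X$ be a generator of $X\cap\Z^r$, and let $m_X$ be the product of the nonzero numbers among $|L_1(u_X)|,\ldots,|L_N(u_X)|$. Then
$$\xi_\cL'(0)=N\mu(\{0\})\log(2\pi)+\sum_{\dim X=1}\mu(X)\log m_X.$$
\end{theorem}

The proof in \cite{AO} writes $\xi_\cL(s)$ as an $N$-fold Mellin transform and cuts the domain into $N!$ sectors. The two Taylor coefficients become sums of iterated residues and Hadamard finite parts. These are evaluated by means of valuations on polyhedral cones, a separate analysis of two-dimensional flats, and a cancellation between adjacent sectors.

None of these steps is needed here. Up to an elementary factor, we split the sequence $|n|^{-s}$, taken to be $0$ at $n=0$, as $a_s(n)+b_s(n)$. Here $b_s$ decays rapidly for every $s$, and
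$$a_0(n)=1,\qquad b_0(n)=-\delta_{n,0}.$$
Multiplying out gives one lattice sum $Z_J(s)$ for each set $J$ of indices at which $b_s$ is chosen. At $s=0$ this expansion is inclusion--exclusion over the hyperplanes. If the forms indexed by $J$ span $V^*$, then $Z_J(s)$ converges everywhere. If they do not, a count of zeros and poles shows that $Z_J(s)=O(s^2)$. So both formulas can be read off from convergent series.

The closest earlier argument is Au's proof that $\zeta_\Phi(s)$ vanishes to order at least $r$ at negative even integers \cite{Au}. It starts from an integral of a product of Hurwitz zeta functions, known from \cite[Chapter~4]{KMT} and, for Tornheim sums, from \cite{EM}. It then separates the singular term of each factor and bounds the orders of the poles by a radial substitution. We borrow this scheme, and Proposition \ref{prop:poles}(a) is a version of Au's bound with smooth test functions. A similar separation is used for numerical purposes in \cite{BB}. The count in \cite{Au} excludes $s=0$, where the regular terms do not vanish. We add two things to reach that point. One is a narrow cutoff, which makes the surviving terms explicit lattice sums. The other is the parity statement in Proposition \ref{prop:poles}(b), which supplies the extra order of vanishing needed for the derivative.

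No result of \cite{AO} or \cite{Au} is used below. We do not revisit the further results of \cite{AO}, such as regularity at negative odd integers or the vanishing criterion for Shintani zeta functions.

Section~2 collects standard facts and defines $a_s$ and $b_s$. Section~3 contains the bound on poles. Theorems \ref{thm:C0} and \ref{thm:C1} are proved in Sections~4 and~5, and Section~6 deduces the formulas for root systems.

\section{Preliminaries}

\subsection{Hyperplane arrangements}
For $J\subset[N]:=\{1,\ldots,N\}$, put $X_J:=\bigcap_{j\in J}H_j$, with $X_\varnothing=V$. These subspaces are the \textit{flats}. The function $\mu$ on flats is characterized by the requirement that $\sum_{Y\supset X}\mu(Y)$ be $1$ for $X=V$ and $0$ for every other flat $X$. The only property we need is Whitney's formula; compare \cite[Lecture~2]{Stanley}.

\begin{lemma}\label{lem:whitney}
Every flat $X$ satisfies $\displaystyle\mu(X)=\sum_{J:\,X_J=X}(-1)^{|J|}$.
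\end{lemma}
\begin{proof}
Summing the right-hand side over all flats containing $X$ gives the sum of $(-1)^{|J|}$ over all subsets $J$ of $\{i:X\subset H_i\}$. This is $1$ if $X=V$ and $0$ otherwise.
\end{proof}

\subsection{Fourier series and Hurwitz's formula}
Let $\TT=\R/\Z$. For a subgroup $\Lambda\subset\Z^N$, let $T=\{t\in\TT^N:n\cdot t=0\text{ for all }n\in\Lambda\}$, with its Haar probability measure. The character $e^{2\pi\ii n\cdot t}$ is trivial on $T$ exactly when $n\in\Lambda$. Integrating termwise gives the Poisson formula
\begin{equation}\label{eq:poisson}
\sum_{n\in\Lambda}\widehat h(n)=\int_T h(t)\,dt
\end{equation}
for every continuous function $h$ on $\TT^N$ whose Fourier coefficients $\widehat h(n)$ are absolutely summable.

By a \textit{test family} on $\R^n$ or $\TT$ we mean a function $\varphi_s(t)$ that is smooth in $(s,t)$, entire in $s$, and zero for $t$ outside a compact set independent of $s$.

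We use two classical facts about the Hurwitz zeta function; see \cite[Chapter~12]{Apostol}. First, $\zeta(1-s,t)/\Gamma(s)$ is smooth on $\CC\times(0,\infty)$, entire in $s$, and equal to $-1$ at $s=0$. Second, Hurwitz's formula states that
$$\frac{\zeta(1-s,t)}{2\Gamma(s)}=\sum_{n\ge1}\frac{\cos(2\pi nt-\pi s/2)}{(2\pi n)^s},\qquad 0<t\le1,\quad\Re(s)>1.$$
Define
$$f_s(0):=0,\qquad f_s(n):=\cos(\pi s/2)\,|2\pi n|^{-s}\quad(n\in\Z,\ n\ne0).$$
Add Hurwitz's formula at $t$ and at $1-t$, and use $\zeta(1-s,t)=t^{s-1}+\zeta(1-s,1+t)$. For $\Re(s)>1$ this gives
\begin{equation}\label{eq:F}
F_s(t):=\sum_{n\in\Z}f_s(n)e^{2\pi\ii nt}=\frac{|t|^{s-1}+\zeta(1-s,1+t)+\zeta(1-s,1-t)}{2\Gamma(s)},\qquad|t|<1,
\end{equation}
where the range $-1<t\le0$ follows by evenness and continuity.

Fix $0<\varepsilon<1/2$ and a smooth function $\chi$ that has compact support in $(-\varepsilon,\varepsilon)$ and equals $1$ near $0$. For $\Re(s)>1$, define functions on $\TT$ by
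$$A_s(t):=\frac{\chi(t)|t|^{s-1}}{2\Gamma(s)}\quad(|t|\le1/2),\qquad B_s:=F_s-A_s.$$
Let $a_s(n)$ and $b_s(n)$ be their Fourier coefficients, so that $f_s=a_s+b_s$.

\begin{lemma}\label{lem:split}
\textup{(a)} The function $B_s$ extends to a test family on $\TT$, and $a_s(n)$, $b_s(n)$ extend to entire functions of $s$. Locally uniformly in $s$, the sequence $a_s(n)$ grows at most polynomially and $b_s(n)$ decays faster than any power of $|n|$. Moreover,
\begin{equation}\label{eq:ab0}
a_0(n)=1,\qquad b_0(n)=-\delta_{n,0}.
\end{equation}
\textup{(b)} If $q$ is an integer with $0<|q|<1/\varepsilon$, then
$$\sum_{n\in\Z}b_s(qn)=-1+s\log|q|+O(s^2).$$
\end{lemma}
\begin{proof}
(a) On the interval $|t|<1-\varepsilon$, which covers $\TT$, the function $B_s$ is given by the right-hand side of \eqref{eq:F} with $|t|^{s-1}$ replaced by $(1-\chi(t))|t|^{s-1}$. Hence it extends to a test family, and $B_0=-1$. The claims about $b_s$ follow, the decay by integration by parts. Those about $a_s$ then follow from $a_s=f_s-b_s$.

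(b) For $\Re(s)>1$, the function $A_s$ vanishes at every point of $q^{-1}\Z/\Z$, including $0$. Thus $\sum_na_s(qn)=0$ by \eqref{eq:poisson}, and
$$\sum_{n\in\Z}b_s(qn)=\sum_{n\in\Z}f_s(qn)=|q|^{-s}F_s(0)=|q|^{-s}\,\frac{\zeta(1-s)}{\Gamma(s)}.$$
The two outer expressions are entire, so they agree for all $s$. With $\gamma_0$ denoting Euler's constant, we have $\zeta(1-s)=-s^{-1}+\gamma_0+O(s)$ and $1/\Gamma(s)=s+\gamma_0s^2+O(s^3)$. Their product is $-1+O(s^2)$.
\end{proof}

\subsection{Root systems and Weyl arrangements}
Given $\Phi$, identify its weight lattice with $\Z^r$ through the basis $\lambda_1,\ldots,\lambda_r$, and let $\cL$ consist of the forms $(\,\cdot\,,\gamma^\vee)$ with $\gamma\in\Phi^+$. By Weyl's dimension formula, $\xi_\Phi(s)$ is the part of the series $\xi_\cL(s)$ coming from the open dominant chamber. The group $W$ preserves the lattice, permutes the forms up to sign, and permutes the chambers simply transitively. Therefore
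\begin{equation}\label{eq:weyl}
\xi_\cL(s)=|W|\,\xi_\Phi(s).
\end{equation}
It is classical that $\sum_X\mu(X)t^{\dim X}=\prod_{i=1}^r(t-e_i)$ for this arrangement, where $e_1,\ldots,e_r$ are the exponents \cite[Theorems~4.137 and~6.60]{OT}. Setting $t=0$ gives
\begin{equation}\label{eq:exponents}
\mu(\{0\})=(-1)^rE(\Phi).
\end{equation}

\section{Complex powers of affine functions}

The following lemma is the standard continuation of $|\tau|^{z-1}/\Gamma(z/2)$ from \cite[Chapter~I, \S3]{GS}, with parameters. The point is that integration over the whole real line produces no pole at odd integers $z$.

\begin{lemma}\label{lem:radial}
Let $\psi_s(\tau,v)$ be a test family on $\R\times\R^{n-1}$, and let $z=ms+c$ with $m>0$ and $c\in\R$. Then
$$\frac1{\Gamma(z/2)}\int_\R|\tau|^{z-1}\psi_s(\tau,v)\,d\tau,\qquad\Re(z)>0,$$
extends to a test family on $\R^{n-1}$.
\end{lemma}
\begin{proof}
We may replace $\psi_s$ by its even part in $\tau$. Then
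$$\mathcal D\psi_s:=-\frac{1}{2\tau}\partial_\tau\psi_s=-\frac12\int_0^1(\partial_\tau^2\psi_s)(\sigma\tau,v)\,d\sigma$$
is again a test family that is even in $\tau$. After $k$ integrations by parts, the expression in the lemma becomes
$$\frac1{\Gamma(z/2+k)}\int_\R|\tau|^{z+2k-1}\,\mathcal D^k\psi_s(\tau,v)\,d\tau.$$
This gives the extension to $\Re(z)>-2k$, and $k$ is arbitrary.
\end{proof}

The \textit{rank} of a list of affine functions is the dimension of the span of their linear parts. Part (a) of the next result is of a well-known kind; see \cite{Atiyah} for general analytic functions and \cite{Au} for affine ones.

\begin{proposition}\label{prop:poles}
Let $\ell_1,\ldots,\ell_m$ be real affine functions on $\R^n$ of rank $\rho$, where $m,n\ge0$, and let $\varphi_s$ be a test family on $\R^n$. Put
$$M(s):=\int_{\R^n}|\ell_1(y)\cdots\ell_m(y)|^{s-1}\varphi_s(y)\,dy,\qquad\Re(s)>1.$$
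\textup{(a)} The function $M(s)$ continues meromorphically to $\CC$, with poles of order at most $\rho$.\\
\textup{(b)} If the $\ell_i$ have a common zero and $m-\rho$ is odd, then $M(s)=O(s^{1-\rho})$ as $s\to0$.
\end{proposition}
\begin{proof}
We use induction on $\rho$. If $\rho=0$, the $\ell_i$ are constants and $M$ is entire. Under the hypothesis of (b), there is at least one such constant and it is zero, so $M=0$.

Let $\rho\ge1$. Near any given point, the factors $|\ell_i|^{s-1}$ with $\ell_i$ nonzero at that point can be absorbed into $\varphi_s$, and this does not increase the rank. By a partition of unity we may therefore assume in (a), as we do in (b), that the $\ell_i$ have a common zero. Choose affine coordinates in which they are linear forms in $y_1,\ldots,y_\rho$.

Insert a smooth partition of unity $1=\sum_{j=1}^\rho\theta_j(y_1:\cdots:y_\rho)$ on $\mathbb P^{\rho-1}(\R)$, where $\theta_j$ has compact support in the chart $y_j\ne0$. The $\rho$ resulting terms are treated alike, so consider the first. Substitute
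$$y=(\tau,\tau v,w),\qquad\tau\in\R,\quad v\in\R^{\rho-1},\quad w\in\R^{n-\rho}.$$
The Jacobian is $|\tau|^{\rho-1}$, and $\ell_i(y)=\tau\tilde\ell_i(v)$ with affine functions $\tilde\ell_1,\ldots,\tilde\ell_m$ of rank $\rho-1$. The term becomes
$$\int_{\R^{n-1}}|\tilde\ell_1(v)\cdots\tilde\ell_m(v)|^{s-1}\left(\int_\R|\tau|^{z-1}\,\theta_1(1:v)\,\varphi_s(\tau,\tau v,w)\,d\tau\right)dv\,dw,\qquad z=ms-(m-\rho).$$
Here $\theta_1(1:v)\varphi_s(\tau,\tau v,w)$ is a test family in $(\tau,v,w)$. By Lemma \ref{lem:radial}, the inner integral is $\Gamma(z/2)$ times a test family in $(v,w)$. By induction, the whole term is $\Gamma(z/2)$ times a meromorphic function with poles of order at most $\rho-1$. The poles of $\Gamma(z/2)$ are simple, which proves (a). If $m-\rho$ is odd, then $\Gamma(z/2)$ is regular at $s=0$, which proves (b).
\end{proof}

\section{Conical zeta function}

Multiplying all the forms by a positive integer $D$ leaves the arrangement unchanged and gives
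\begin{equation}\label{eq:scale}
\xi_{D\cL}(s)=D^{-Ns}\xi_\cL(s).
\end{equation}
For Theorem \ref{thm:C0} we may thus assume that the $L_i$ have integer coefficients, and we do so throughout this section. Then $L:=(L_1,\ldots,L_N)$ embeds $\Z^r$ in $\Z^N$. Choose the number $\varepsilon$ of Section 2.2 so small that
\begin{equation}\label{eq:eps}
\varepsilon\sum_{i=1}^N|L_i(u_X)|<1\qquad\text{for every line }X.
\end{equation}
For $\Re(s)>1$ the sequences $f_s$, $a_s$, $b_s$ are absolutely summable. Expanding $f_s=a_s+b_s$ gives
\begin{equation}\label{eq:Z}
Z(s):=\left(\frac{\cos(\pi s/2)}{(2\pi)^s}\right)^N\xi_\cL(s)=\sum_{x\in\Z^r}\prod_{i=1}^Nf_s(L_i(x))=\sum_{J\subset[N]}Z_J(s),
\end{equation}
where
\begin{equation}\label{eq:ZJ}
Z_J(s):=\sum_{x\in\Z^r}\ \prod_{i\notin J}a_s(L_i(x))\prod_{j\in J}b_s(L_j(x)).
\end{equation}

\begin{lemma}\label{lem:spanning}
If $X_J=\{0\}$, then the series \eqref{eq:ZJ} converges absolutely and locally uniformly on all of $\CC$, and $Z_J(0)=(-1)^{|J|}$.
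\end{lemma}
\begin{proof}
In this case $\max_{j\in J}|L_j(x)|$ is a norm on $V$. By Lemma \ref{lem:split}(a), the second product in \eqref{eq:ZJ} decays faster than any power of this norm, while the first grows at most polynomially. The value at $s=0$ follows from \eqref{eq:ab0}, since only $x=0$ contributes.
\end{proof}

\begin{proposition}\label{prop:negligible}
Every $Z_J(s)$ continues meromorphically to $\CC$. If $X_J\ne\{0\}$, then $Z_J(s)=O(s^2)$ as $s\to0$.
\end{proposition}
\begin{proof}
Put $I:=[N]\setminus J$ and $d:=\dim X_J$. Formula \eqref{eq:poisson} with $\Lambda=L(\Z^r)$ gives
$$Z_J(s)=\int_T\ \prod_{i\in I}A_s(t_i)\prod_{j\in J}B_s(t_j)\,dt,\qquad\Re(s)>1.$$
The closed subgroup $T\subset\TT^N$, which need not be connected, has tangent space $U:=L(V)^\perp\subset\R^N$. Around each $p\in T$ it has a chart $y\mapsto p+y$, with $y\in U$ small, in which Haar measure is a Lebesgue measure.

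The integrand vanishes outside the compact set where $t_i\in\operatorname{supp}\chi$ for all $i\in I$. Cover this set by finitely many small charts centered at its points, and take a smooth partition of unity. Then $Z_J(s)$ becomes a finite sum of terms
\begin{equation}\label{eq:local}
\frac1{\Gamma(s)^{|I|}}\int_U\ \prod_{i\in I}|p_i+y_i|^{s-1}\,\varphi_s(y)\,dy.
\end{equation}
Here $p\in\R^N$ represents a point of $T$ and has $|p_i|<\varepsilon$ for $i\in I$. The test family $\varphi_s$ collects the cutoff functions and the factors $B_s$.

A vector of $\R^I\subset\R^N$ is orthogonal to $U$ exactly when it lies in $L(V)\cap\R^I=L(X_J)$. Hence
\begin{equation}\label{eq:projection}
\{(y_i)_{i\in I}:y\in U\}\ \text{ is the orthogonal complement of }L(X_J)\text{ in }\R^I.
\end{equation}
In particular, the $|I|$ affine functions $p_i+y_i$ on $U$ have rank $|I|-d$. Since $1/\Gamma(s)=O(s)$, Proposition \ref{prop:poles}(a) shows that \eqref{eq:local} is meromorphic and $O(s^d)$. This is all we need unless $d=1$.

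Suppose then that $X:=X_J$ is a line. The number
$$\sum_{i\in I}L_i(u_X)\,p_i=L(u_X)\cdot p$$
is an integer, by the definition of $T$. By \eqref{eq:eps} its absolute value is less than $1$, so it is zero. Now \eqref{eq:projection} provides $y\in U$ with $y_i=-p_i$ for all $i\in I$. Thus our affine functions have a common zero, and their number exceeds their rank by one. Proposition \ref{prop:poles}(b) improves the bound $O(s)$ to $O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C0}]
By \eqref{eq:Z} and Proposition \ref{prop:negligible}, the functions $Z(s)$ and $\xi_\cL(s)$ are meromorphic on $\CC$, and
\begin{equation}\label{eq:main}
Z(s)=\sum_{J:\,X_J=\{0\}}Z_J(s)+O(s^2).
\end{equation}
By Lemmas \ref{lem:spanning} and \ref{lem:whitney}, both are holomorphic at $0$, with
\[\xi_\cL(0)=Z(0)=\sum_{J:\,X_J=\{0\}}(-1)^{|J|}=\mu(\{0\}).\qedhere\]
\end{proof}

\begin{example}
Take $\cL=(x_1,x_2,-x_1-x_2)$, which corresponds to $\mathrm{SU}(3)$. Here $T$ is the diagonal circle in $\TT^3$, and \eqref{eq:Z} reads
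$$Z(s)=\int_\TT A_s^3+3\int_\TT A_s^2B_s+3\int_\TT A_sB_s^2+\int_\TT B_s^3.$$
The first term is $O(s^2)$, because $\Gamma(s)^{-3}$ meets only a simple pole from $|t|^{3s-3}$. So is the second, because $|t|^{2s-2}$ produces no pole at $s=0$. The last two terms give $Z(0)=3-1=2$, so $\zeta_{\mathrm{SU}(3)}(0)=2/6=1/3$.
\end{example}

\begin{remark}
The vanishing of $\xi_\cL(s)$ at negative even integers, also shown in \cite{AO}, follows from \eqref{eq:local} by the argument of \cite{Au}. At such a point $s_0$, both $1/\Gamma(s)$ and $B_s$ vanish, so $(s-s_0)^N$ can be factored out of \eqref{eq:local}. The remaining integral has a pole of order at most $\dim U=N-r$. Since $\cos(\pi s_0/2)\ne0$, the function $\xi_\cL(s)$ vanishes at $s_0$ to order at least $r$.
\end{remark}

\section{Derivative of the conical zeta function at the origin}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Assume first that the forms are integral, and keep the notation of Section~4. By \eqref{eq:Z} and Theorem \ref{thm:C0},
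$$\xi_\cL'(0)=N\mu(\{0\})\log(2\pi)+Z'(0).$$
By \eqref{eq:main} and Lemma \ref{lem:spanning}, we obtain $Z'(0)$ by differentiating the series \eqref{eq:ZJ} term by term and summing over those $J$ with $X_J=\{0\}$. A dot will denote the derivative in $s$.

Apply the product rule. Let $k$ be the index of the differentiated factor, and put $K:=J\setminus\{k\}$. By \eqref{eq:ab0}, the product of the other $N-1$ factors at $s=0$ is $(-1)^{|K|}$ for $x\in X_K$, and zero for all other $x$. Now fix $k$ and $K\subset[N]\setminus\{k\}$, so that $J$ is either $K$ or $K\cup\{k\}$. There are three cases.
\begin{itemize}
\item If $X_K=\{0\}$, both choices of $J$ occur. Together they contribute $(-1)^{|K|}(\dot a_0(0)+\dot b_0(0))$. This is zero, because $a_s(0)+b_s(0)=f_s(0)=0$ for all $s$.
\item If $X_K$ is a line $X\not\subset H_k$, only $J=K\cup\{k\}$ occurs. By \eqref{eq:eps} and Lemma \ref{lem:split}(b), it contributes
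$$(-1)^{|K|}\sum_{n\in\Z}\dot b_0\bigl(nL_k(u_X)\bigr)=(-1)^{|K|}\log|L_k(u_X)|.$$
\item Otherwise $X_K\cap H_k\ne\{0\}$, and neither choice occurs.
\end{itemize}
For a line $X\not\subset H_k$, the condition $X_K=X$ already implies $k\notin K$. Lemma \ref{lem:whitney} therefore evaluates the sum over $K$, and
$$Z'(0)=\sum_{k=1}^N\ \sum_{\substack{\dim X=1\\X\not\subset H_k}}\mu(X)\log|L_k(u_X)|=\sum_{\dim X=1}\mu(X)\log m_X.$$
This proves the theorem for integral forms.

For rational forms, consider the asserted identity for $D\cL$, where $D$ is a positive integer. By \eqref{eq:scale} and the definition of $m_X$, both sides are affine functions of $\log D$. They agree for the infinitely many $D$ that clear the denominators, and hence also for $D=1$.
\end{proof}

\section{Witten zeta function at the origin}

We return to the forms $\cL$ of Section 2.3, for which $N=|\Phi^+|$.

\begin{proof}[Proof of Theorem \ref{thm:W0}]
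By \eqref{eq:weyl} and Theorem \ref{thm:C0}, we have $\zeta_\Phi(0)=\xi_\Phi(0)=\mu(\{0\})/|W|$. Now apply \eqref{eq:exponents}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W1}]
As in \cite{AO}, we sort the primitive vectors $\pm u_X$ of the lines into $W$-orbits. Every $W$-orbit in $V$ contains exactly one vector $x=\sum c_i\lambda_i$ with all $c_i\ge0$, and the stabilizer of $x$ is generated by the simple reflections fixing it \cite[Theorem~1.12]{Humphreys}. The coefficients of a root in the simple roots all have the same sign, so the roots orthogonal to $x$ are those in the span of $\{\alpha_i:c_i=0\}$. Consequently $x$ is a primitive lattice vector on a line if and only if it is one of the $\lambda_i$. The vectors $\pm u_X$ thus form the disjoint union of the orbits $W\lambda_i$, and $|W\lambda_i|=|W|/|W_i|$.

The flats containing $\lambda_i$ are the spaces $\R\lambda_i\oplus Y$, where $Y$ is a flat of the Weyl arrangement of $\Phi_i$ in $\lambda_i^\perp$. So \eqref{eq:exponents}, applied to $\Phi_i$, gives $\mu(\R\lambda_i)=(-1)^{r-1}E(\Phi_i)$. Both $\mu(X)$ and $m_X$ are $W$-invariant, and each line has two primitive vectors. Therefore
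$$\frac1{|W|}\sum_{\dim X=1}\mu(X)\log m_X=\frac{(-1)^{r-1}}2\sum_{i=1}^r\frac{E(\Phi_i)}{|W_i|}\sum_{\substack{\gamma\in\Phi^+\\(\lambda_i,\gamma^\vee)>0}}\log(\lambda_i,\gamma^\vee)=\frac{(-1)^{r+1}}2\sum_{d\ge1}m_\Phi(d)\log d.$$
It remains to divide the formula of Theorem \ref{thm:C1} by $|W|$ and to use \eqref{eq:weyl} and \eqref{eq:exponents}.
\end{proof}

\end{document}
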